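\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\chit}{\chi^{\prime\prime}}

\title{A short proof that maximal planar graphs\\
of maximum degree six are totally eight-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhu's theorem that every maximal
planar graph of maximum degree at most six has a total eight-coloring.
Two colors are used along a Hamiltonian cycle and two on a subgraph of
maximum degree two. A parity lemma of Petrov selects one edge in each odd
cycle of that subgraph so that the ends of the selected edges can be colored
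instead. What remains is subcubic and is completed with four further colors.
The proof uses no matching theory, no reducible configurations and no
computer-assisted theorem.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A \emph{total $k$-coloring} of a graph $G$ assigns one of $k$ colors to each
vertex and each edge, so that no two adjacent vertices, no two adjacent edges,
and no edge and one of its ends have the same color. The least such $k$ is the
\emph{total chromatic number} $\chit(G)$. The Total Coloring Conjecture of
Behzad~\cite{behzad} and Vizing states that $\chit(G)\leq\Delta(G)+2$ for all
simple graphs. We give a new proof of the following case, due to
Zhu~\cite{zhu}.

\begin{theorem}\label{main}
If $G$ is a finite simple maximal planar graph and $\Delta(G)\leq6$, then
$\chit(G)\leq8$.
\end{theorem}

\subsection{Background and earlier proofs}

Kostochka~\cite{kostochka77,kostochka96} proved the conjecture for maximum
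degrees four and five. After the work of Sanders and Zhao~\cite{sanders}, six
was the only maximum degree left open for planar graphs.

Zhu~\cite{zhu} reduces a minimum counterexample to a four-connected
triangulation with degrees five and six. This core is colored by means of a
spanning path, Tutte's matching theorem and an extension theorem for subcubic
graphs, starting from a vertex coloring supplied by a computer-assisted theorem
of Kardo\v{s}. The deleted vertices of degree four are then restored by
recoloring.

The bound eight has since been announced for all graphs of maximum degree six.
Zhu, Su and Liu~\cite{zsl} give a computer-free proof, which adapts a
computer-assisted proof of Wu and Peng (see the account in
\cite[Section~1.2]{zsl}). Both proofs first spend four colors on four maximal
matchings and the vertices they miss, leaving a subcubic graph uncolored.
In~\cite{zsl}, the matchings come from the Tutte--Berge formula and a weighted
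criterion for independent transversals, which is proved homologically. The
coloring is then completed by clique exchanges and a scheduled recoloring
procedure.

We keep this division into two sets of four colors. Our contribution is a
direct construction of the first stage from a Hamiltonian cycle. It also makes
the second stage elementary for triangulations. We do not recover the general
theorem of~\cite{zsl}, or the auxiliary results of~\cite{zhu} on prescribed
vertex colors.

\subsection{Proof strategy}

The edges of $G$ split into a Hamiltonian cycle and two subgraphs $F$ and $R$
of maximum degree two. As in~\cite{zhu}, two colors alternate along a spanning
path, which here is the cycle with one edge $uv$ removed. Two more colors
alternate on $F$. Each odd cycle of $F$ must have an uncolored edge, but the
ends of that edge can take the two colors instead. This treatment of odd
cycles is in the spirit of Kostochka's work~\cite{kostochka77}.

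The difficulty is that two vertices colored in this way may be adjacent and
have the same color. If the edge between them lies in $R$, their color can
simply be moved to that edge. Conflicts along the spanning path are prevented
by a parity lemma, which Petrov~\cite{petrov} found in reproving the
cycle-plus-triangles theorem of Fleischner and Stiebitz~\cite{fs}. Finally,
the end $v$ of the path takes a color missing there. It then suffices to
four-color the vertices of $G-v$, and Kempe's argument for vertices of degree
four does this.

\subsection{Dependencies and outline}

We assume only Euler tours, Euler's formula, the Jordan curve theorem and the
basic facts about triangulations recalled in Section~\ref{sec:prelim}. The
lemmas are known results or variants of known arguments. Each is credited
where it appears and is proved in full. Section~\ref{sec:complete} treats the
last four colors. Sections~\ref{sec:parity} and~\ref{sec:partial} treat the
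first four; the new step is Theorem~\ref{partial}.
Section~\ref{sec:triang} contains the two facts needed about triangulations,
and Section~\ref{sec:main} combines these results.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{triangulation} is a maximal planar graph
on at least four vertices, with a fixed embedding in the sphere. It is
connected, and all its faces are triangles. The neighbors of a vertex $x$, in
their cyclic order, form a cycle called the \emph{link} of $x$. The faces at
$x$ correspond to the edges of this cycle.

Vertices and edges are called \emph{elements}. The \emph{star} of a vertex $x$
consists of $x$ and the edges incident with it. A \emph{partial coloring}
assigns colors to some of the elements. A \emph{conflict} is a pair of adjacent
or incident elements of the same color, and a partial coloring is
\emph{proper} if it has no conflict.

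\begin{lemma}[Petersen~\cite{petersen}]\label{split}
A graph of maximum degree at most four is the edge-disjoint union of two
spanning subgraphs of maximum degree at most two.
\end{lemma}

\begin{proof}
Every such graph is a subgraph of a four-regular graph, so we may assume that
it is four-regular and connected. It then has an Euler tour of even length.
Assign the edges of the tour alternately to the two subgraphs.
\end{proof}

\section{Completing a partial coloring}\label{sec:complete}

The cycle step in the next proof is a standard list-coloring argument. It is
used in the same way in \cite[Theorem~4.7]{cw} and in \cite[Section~5]{zhu}.

\begin{lemma}\label{complete}
Let a graph $G$ have a proper partial coloring with colors $5,6,7,8$. Suppose
that every star contains at most three uncolored elements, and that the
uncolored vertices induce a four-colorable graph. Then $\chit(G)\leq8$.
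\end{lemma}

\begin{proof}
Color the uncolored vertices properly from $B=\{1,2,3,4\}$. We show, by
induction on $|D|$, that any set $D$ of uncolored edges can be colored from $B$
without conflict. Throughout, each star has at most three elements that are
uncolored or have a color in $B$.

Suppose that $D$ is a nonempty forest. Take $xy\in D$ with $x$ a leaf of $D$,
and color $D-xy$ by induction. Among the elements adjacent or incident with
$xy$, only $x$ and at most two elements of the star of $y$ can have colors in
$B$. So a color remains for $xy$.

Suppose that $D$ contains a cycle $Z$, and color $D-E(Z)$ by induction. The
star of each vertex $x$ of $Z$ contains two uncolored edges, and hence at most
one color of $B$. Choose $f(x)\in B$ so that no color of $B\setminus\{f(x)\}$
occurs in this star. It suffices to color the edges of $Z$ properly from the
lists
\[
 L(xy)=B\setminus\{f(x),f(y)\},
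\]
each of which has at least two colors. If the lists are not all equal, there
are consecutive edges $e,e'$ and a color $c\in L(e)\setminus L(e')$. Give $c$
to $e$ and color greedily around $Z$, ending at $e'$; each edge need only avoid
the color of its predecessor. If all lists are the same three-element set,
greedy coloring also succeeds. If all are the same two-element set, then $f$ is
a proper two-coloring of the vertices of $Z$. Thus $Z$ is even, and the two
list colors can alternate on its edges.
\end{proof}

\section{Selecting edges in odd cycles}\label{sec:parity}

The following is the first corollary in Petrov's paper~\cite{petrov}, stated
for a line instead of a circle. The proof is his, written algebraically.

\begin{lemma}[Petrov]\label{parity}
Let $Z_1,\ldots,Z_k$ be vertex-disjoint odd cycles whose vertices belong to a
linearly ordered set. There are edges $e_i\in E(Z_i)$ such that, for each $i$,
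an even number of the ends of $e_1,\ldots,e_k$ lie strictly between the two
ends of $e_i$.
\end{lemma}

\begin{proof}
We calculate modulo two. For edges $e,f$ of different cycles, let $a(e,f)$ be
the number of ends of $f$ between the ends of $e$. This is $1$ exactly when the
ends of $e$ and $f$ interlace, so $a(e,f)=a(f,e)$. If $f\in E(Z_j)$ and
$j\neq i$, then
\begin{equation}\label{eq:zero}
 \sum_{e\in E(Z_i)}a(e,f)=\sum_{e\in E(Z_i)}a(f,e)=0,
\end{equation}
because each vertex of $Z_i$ between the ends of $f$ is counted twice.

The number of valid choices of $(e_1,\ldots,e_k)$ is congruent to
\[
 \sum_{e_1,\ldots,e_k}\ \prod_{i=1}^k\Bigl(1+\sum_{j\neq i}a(e_i,e_j)\Bigr)
 =\sum_\sigma T(\sigma),
 \qquad\text{where}\quad
 T(\sigma)=\sum_{e_1,\ldots,e_k}\ \prod_{i\in I}a(e_i,e_{\sigma(i)}).
\]
Here $\sigma$ ranges over all maps $I\to\{1,\ldots,k\}$ without fixed points,
for all $I\subseteq\{1,\ldots,k\}$. The empty map contributes
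$\prod_i|E(Z_i)|=1$. The other maps are of three kinds.

If some $i\in I$ is not in $\sigma(I)$, then $e_i$ occurs in just one factor,
and summing over $e_i$ first gives $T(\sigma)=0$ by~\eqref{eq:zero}. Otherwise
$\sigma$ is a permutation of $I$. If $\sigma=\sigma^{-1}$, take $i\in I$ and
put $j=\sigma(i)$. Then $e_i$ occurs only in
$a(e_i,e_j)a(e_j,e_i)=a(e_i,e_j)$, and again $T(\sigma)=0$. The remaining
permutations cancel in pairs, since $T(\sigma)=T(\sigma^{-1})$ by the symmetry
of $a$. The number of valid choices is therefore odd.
\end{proof}

\section{Four colors from a Hamiltonian cycle}\label{sec:partial}

We now construct the partial coloring required by Lemma~\ref{complete}.
Planarity is not used here.

\begin{theorem}\label{partial}
Let $G$ be a graph with $\Delta(G)\leq6$, and let $uv$ be an edge of a
Hamiltonian cycle $C$ of $G$ with $d_G(u)\leq5$. Then $G$ has a proper partial
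coloring with colors $5,6,7,8$ in which $v$ is colored and every star contains
at most three uncolored elements.
\end{theorem}

\begin{proof}
Put $P=C-uv$, and order the vertices along this path from $u$ to $v$. Color the
edges of $P$ alternately with $7$ and $8$, so that the edge at $v$ has color
$7$. By Lemma~\ref{split}, split $G-E(C)$ into spanning subgraphs $F$ and $R$
of maximum degree at most two. Since $u$ has degree at most three in $G-E(C)$,
we may assume that $d_F(u)\leq1$.

\medskip
\noindent\emph{The marked vertices.}
Let $Z_1,\ldots,Z_k$ be the odd cycles of $F$, where $k\geq0$. None contains
$u$. Choose edges $e_i\in E(Z_i)$ by Lemma~\ref{parity}, and \emph{mark} $u$
and the $2k$ ends of these edges. Color the $2k+1$ marked vertices
\[
 5,\ 6,\ 5,\ \ldots,\ 6,\ 5
\]
in their order along $P$. As $u$ is the first vertex, an even number of marked
vertices lie between the ends of each $e_i$. Hence the two ends of $e_i$ have
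different colors.

\medskip
\noindent\emph{The edges of $F$.}
The components of $F-\{e_1,\ldots,e_k\}$ are paths and even cycles. Color the
edges of each alternately with $5$ and $6$. This can be done so that no marked
vertex meets an edge of its own color. Indeed, $Z_i-e_i$ is a path of even
length whose only marked vertices are its ends. If we start with color $6$ at
the end colored $5$, we finish with color $5$ at the end colored $6$. The only
other marked vertex is $u$, and it is isolated or is an end of its component.

Every conflict now consists of two adjacent marked vertices. They are not
joined by an edge of $P$, because the colors alternate along $P$. They are not
joined by an edge of $F$, because two marked vertices in one component of $F$
are the ends of some $e_i$. So the edge joining them is uncolored.

The star of a vertex $x$ contains at most two edges of $R$. Its other uncolored
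elements are $x$ itself if $x$ is unmarked, the edge $e_i$ if $x$ is an end of
$e_i$, and the edge $uv$ if $x\in\{u,v\}$. Since $u$ is marked and is not an
end of any $e_i$, the star of $v$ has at most four uncolored elements, and
every other star has at most three.

\medskip
\noindent\emph{Removing the conflicts.}
Suppose that both ends of an uncolored edge have the same color. A
\emph{transfer} gives this color to the edge and erases it from the two ends.
It creates no conflict, since no other edge at either end has that color. It
does not change the number of uncolored elements in any star.

If $v$ is marked, it is the last marked vertex, so both $u$ and $v$ have color
$5$; in this case make a transfer on $uv$. In either case $v$ is now uncolored.
Give it color $8$, which occurs on no edge at $v$ and on no other vertex. Every
star now has at most three uncolored elements.

Any remaining conflict consists of two marked vertices that have taken part in
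no transfer, so the edge between them is still uncolored. Make a transfer on
it, and repeat until no conflict remains. The process stops because each
transfer erases two vertex colors, and it never affects $v$.
\end{proof}

\section{Two properties of triangulations}\label{sec:triang}

The first property goes back to Ewald~\cite{ewald}; see~\cite{aardt} for a
generalization to locally Hamiltonian graphs.

\begin{lemma}\label{hamilton}
Every triangulation $G$ with $\Delta(G)\leq6$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle, and suppose that it is not Hamiltonian. Choose a
vertex $w$ outside $C$ with a neighbor on $C$. Let $x_0,\ldots,x_{d-1}$ be the
link of $w$, with indices modulo $d$. Let $x_ix_{i+1}y_i$ be the face on the
edge $x_ix_{i+1}$ that does not contain $w$.

No edge of $C$ joins two neighbors of $w$, since otherwise $w$ could be
inserted into $C$. So if $x_i$ is on $C$, its two neighbors on $C$ lie in the
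part of its link obtained by deleting $x_{i-1},w,x_{i+1}$. That part is a path
from $y_{i-1}$ to $y_i$ with at most three vertices. Consequently:
\begin{quote}
$(*)$\quad If $x_i$ is on $C$, then $C$ contains $x_iy_{i-1}$ or $x_iy_i$. If
the two neighbors of $x_i$ on $C$ are nonadjacent, then $C$ contains both of
these edges and $d_G(x_i)=6$.
\end{quote}
After renumbering, in the reverse direction if necessary, we may assume that
$x_0y_0\in E(C)$.

Suppose that $x_iy_i\in E(C)$. Then $x_{i+1}$ is on $C$, for otherwise we could
replace $x_iy_i$ by the path $x_iwx_{i+1}y_i$. As $x_ix_{i+1}\notin E(C)$, the
cycle $C$ is not a triangle. If the two neighbors of $x_{i+1}$ on $C$ were
adjacent, we could first bypass $x_{i+1}$ along the edge between them and then
make the same replacement, gaining one vertex. So by $(*)$, the vertex
$x_{i+1}$ has degree six and $C$ contains the path $y_ix_{i+1}y_{i+1}$.

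By induction, every $x_i$ has degree six and
\[
 x_0y_0x_1y_1\cdots x_{d-1}y_{d-1}x_0
\]
is a closed walk along $C$ that never reverses direction. No $y_i$ is a
neighbor of $w$, so the walk returns to $x_0$ only at its end. It is therefore
the cycle $C$ itself, and its $2d$ vertices are distinct.

Let $z$ be the vertex for which the link of $x_1$ is $x_0,w,x_2,y_1,z,y_0$.
Since $z$ is adjacent to both ends of the edge $x_1y_1$ of $C$, it lies on $C$.
If $z=x_j$, then $j\notin\{0,1,2\}$, and $z$ has the seven distinct neighbors
$w,x_{j-1},x_{j+1},y_{j-1},y_j,x_1,y_1$. This is impossible, so $z=y_j$ for
some $j\neq1$. Replacing the edges $x_1y_1$ and $x_jy_j$ of $C$ by the path
$x_1wx_j$ and the edge $y_1y_j$ gives a longer cycle, a contradiction.
\end{proof}

Aarts and de Groot~\cite{aarts} showed, before the Four-Color Theorem was
proved, that planar graphs of maximum degree six are four-colorable. We need
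only the following weaker statement, for which Kempe's
interchange~\cite{kempe} at a vertex of degree four is enough.

\begin{lemma}\label{four}
Let $G$ be a triangulation with $\Delta(G)\leq6$, and let $uv$ be an edge with
$d_G(u)\leq5$. Then $G-v$ is four-colorable.
\end{lemma}

\begin{proof}
We four-color $G[S]$ for every $S\subseteq V(G)\setminus\{v\}$, by induction on
$|S|$. If $S$ is nonempty, some $x\in S$ has at most four neighbors in $S$.
Indeed, if $u\in S$, take $x=u$. Otherwise, start in a face containing $uv$ and
cross edges from face to face until a face meeting $S$ is first reached. This
face has one vertex $x$ in $S$ and two vertices outside $S$, so $x$ has at most
four neighbors in $S$.

Color $G[S\setminus\{x\}]$ by induction. The coloring extends to $x$ unless $x$
has four neighbors $x_1,x_2,x_3,x_4$ in $S$, in this cyclic order, with
distinct colors, say $1,2,3,4$. By the Jordan curve theorem, there cannot be
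both an $x_1$--$x_3$ path in colors $1,3$ and an $x_2$--$x_4$ path in colors
$2,4$. By symmetry, assume that the first does not exist. Interchange $1$ and
$3$ on the component containing $x_1$ of the subgraph with these two colors,
and give $x$ color $1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
A graph on at most three vertices has at most six elements, so we may assume
that $G$ is a triangulation. By Lemma~\ref{hamilton}, it has a Hamiltonian
cycle $C$. By Euler's formula, it has a vertex $u$ of degree at most five. Let
$v$ be a neighbor of $u$ on $C$.

Theorem~\ref{partial} gives a proper partial coloring with colors $5,6,7,8$
that leaves at most three elements of each star uncolored. Its uncolored
vertices lie in $G-v$, which is four-colorable by Lemma~\ref{four}.
Lemma~\ref{complete} now gives $\chit(G)\leq8$.
\end{proof}

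\section{Further questions}

Maximality of $G$ was used only in Section~\ref{sec:triang}. If the Four-Color
Theorem is allowed in place of Lemma~\ref{four}, the same proof applies to
every Hamiltonian planar graph of maximum degree at most six.

The cycle can also be replaced by a linear forest $L$, that is, a disjoint
union of paths, provided that $\Delta(G-E(L))\leq4$. One orders the vertices
path by path and marks only the ends of the edges $e_i$; the special vertices
$u$ and $v$ are then unnecessary. An elementary affirmative answer to the
following question would thus give a comparably short deduction of the whole
planar case from the Four-Color Theorem.

\begin{question}
Does every planar graph $G$ with $\Delta(G)\leq6$ contain a linear forest $L$
such that $\Delta(G-E(L))\leq4$?
\end{question}

\end{document}
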